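\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\f}{{\mathcal F}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ln}{\operatorname{Ln}}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}

\title{Last passage percolation and traveling fronts: universality for exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
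We study the $N$-particle front of Brunet and Derrida, that is, directed last passage percolation on the complete graph. Comets, Quastel and Ram\'irez found a scaling limit for Gumbel jumps and left the case of every other law open. We find the scaling limit, on all diverging time scales, for jumps with tail $\ell(x)e^{-x}$, where $\ell$ is regularly varying of any index larger than $-1$. The limit is a Cauchy process on times much shorter than $\ln N$, an explicit L\'evy process on times of order $\ln N$, and a Brownian motion on longer times. We also compute the speed. Finally, for jumps $\xi$ with an exponential tail of rate one, we show that the profile is Gumbel from every initial configuration if and only if $\E e^\xi=\infty$. This proves, in stronger form, two conjectures of the same authors.
\end{abstract}

\section{Definition of the model and results}

Let $\xi_{i,j}(t)$, $1\le i,j\le N$, $t\ge1$, be independent copies of a real random variable $\xi$, with distribution function $F=1-\bar F$. In the model of Brunet and Derrida \cite{BD04}, $N$ particles start from $X(0)\in\R^N$ and move according to
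\begin{equation}\label{eq:def}
X_i(t+1)=\max_{1\le j\le N}\big\{X_j(t)+\xi_{i,j}(t+1)\big\}.
\end{equation}
Thus $X_i(t)$ is a last passage time for directed paths which may jump between any two of $N$ sites. The cloud of particles travels as a front. Its location, speed and profile are
$$
\Phi(X(t))=\ln\sum_{j=1}^Ne^{X_j(t)},\qquad v_N=\lim_{t\to\infty}\frac{\Phi(X(t))}t,\qquad
U_N(t,y)=\frac1N\sum_{i=1}^N\one_{X_i(t)>y}.
$$

For the Gumbel law $G(0,1)$, given by $F(y)=\exp(-e^{-y})$, the sequence $\Phi(X(t))$ is a random walk. From this, Brunet and Derrida derived the expansion
\begin{equation}\label{eq:BD}
v_N=\ln N+\ln\ln N+\frac{\ln\ln N+1-\gamma+o(1)}{\ln N},
\end{equation}
with $\gamma$ Euler's constant. Comets, Quastel and Ram\'irez \cite{CQR} obtained a Cauchy scaling limit for this walk, and pointed out that the scaling limit is unknown for any other law. They also proved that the profile converges to the Gumbel one under two hypotheses: $\bar F(y)\sim e^{-y}$, and $\xi$ lies stochastically between two translates of $G(0,1)$. At the end of their Section 4 they conjectured that the second hypothesis can be removed, and that $v_N=\ln N+\ln\ln N+o(1)$. Their comparison gives the speed up to $O(1)$.

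\medskip

Later work on the model concerns the speed for jumps bounded from above \cite{Co14,CC17}, the genealogy in the Gumbel case \cite{Co16}, and a positive temperature version \cite{CMR19}. In the latter the profile is shown to be stable under perturbations, while the scaling limit is again restricted to a solvable case. For pulled fronts in general, L\'evy fluctuations were predicted by Brunet, Derrida, Mueller and Munier \cite{BDMM06}, who also solved a related exponential model \cite{BDMM07}. Maillard \cite{Ma16} proved the prediction for branching Brownian motion with selection, on the time scale $\ln^3N$ and for a particular initial law. We know of no scaling limit for \eqref{eq:def} outside the Gumbel case.

\medskip

We now state our results. Put $\ell(y)=e^y\bar F(y)$ for $y\in\R$.

\smallskip
\noindent{\bf Assumption (R).} {\it The function $\ell$ is regularly varying at $+\infty$ with index $\alpha>-1$, and $\E(\xi_-)^{\eps}<\infty$ for some $\eps>0$.}
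\smallskip

The moment condition is needed merely to have a finite speed: without it, $\E\max_{i,j}\xi_{i,j}(1)=-\infty$ for every $N$. No density is required. The case $\alpha=0$ contains the tails $\bar F(y)\sim e^{-y}$, and the Gamma law of shape $\alpha+1$ satisfies (R) for each $\alpha>-1$.

Two constants enter the statements. The operator $g\mapsto\int_0^1(1+u-u')^\alpha g(u')\,du'$ is compact and strongly positive on $C[0,1]$. By the Krein--Rutman theorem \cite[Theorem 19.3]{De85}, its spectral radius $\rho$ is an algebraically simple eigenvalue with an eigenfunction $h>0$, and all other eigenvalues have smaller modulus. The probability density $\nu(u)=h(1-u)/\int_0^1h$ is the left eigenfunction. We normalize $h$ by $\int_0^1\nu h=1$ and set
$$
\kappa=\nu(0)h(0)=\nu(1)h(1).
$$
For $\alpha=0$ we have $h=\nu=1$ and $\rho=\kappa=1$. For $\alpha=1$, $\rho=\frac12+\frac1{\sqrt6}$ and $\kappa=\frac{1+\sqrt6}{2+\sqrt6}$.

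Let $\mathcal B$ be a standard Brownian motion. Let $\mathcal S$ and $\mathcal L$ be the L\'evy processes with exponents
$$
\int_0^\infty\big(e^{iuz}-1-iuz\one_{z\le1}\big)\frac{dz}{z^2}
\qquad\text{and}\qquad
\int_0^\infty\big(e^{iuy}-1-iuy\big)\,\Pi(dy),
$$
where $\Pi$ is the image of $z^{-2}dz$ under $z\mapsto\ln(1+z)$. The first is the Cauchy process of \cite{CQR}. The second is, up to a drift and a time change, the process of \cite{BDMM06,Ma16}. Note that $\int y^2\,\Pi(dy)=\pi^2/3$.

\begin{teo}\label{th:scaling}
Assume {\rm(R)}. Let $X(0)\in\R^N$ be arbitrary, let $m_N\to\infty$, and let $t_N$ be integers with $t_N/\ln\ln N\to\infty$. Put
$$
\Phi_N(\tau)=\Phi\big(X(t_N+[m_N\tau])\big)-\Phi\big(X(t_N)\big),\qquad\tau\ge0.
$$
\begin{itemize}
\item[(i)] If $m_N=o(\ln N)$, there are constants $\beta_N=v_N-(\kappa+o(1))\frac{\ln(\ln N/m_N)}{\ln N}$ such that
$$
\frac{\Phi_N(\tau)-\beta_N[m_N\tau]}{m_N/\ln N}\cvlaw\mathcal S(\kappa\tau).
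$$
\item[(ii)] If $m_N=\ln N$, then $\ \Phi_N(\tau)-v_N[m_N\tau]\cvlaw\mathcal L(\kappa\tau)$.
\item[(iii)] If $m_N/\ln N\to\infty$, then
$$
\frac{\Phi_N(\tau)-v_N[m_N\tau]}{\sqrt{m_N/\ln N}}\cvlaw\mathcal B\big(\kappa\pi^2\tau/3\big).
$$
\end{itemize}
The convergence is that of finite-dimensional distributions. It holds in the Skorohod topology in case {\rm(iii)}, and in all three cases when $\alpha=0$.
\end{teo}

The waiting time $t_N$ lets the system forget its initial state, and has no effect in the Gumbel case. For every $\alpha$ we obtain Skorohod convergence in all three cases for a modified location $\Psi$, which stays within bounded distance of $\Phi$.

Theorem 1.1 of \cite{CQR} is stated for all sequences $m_N\to\infty$. Parts (ii) and (iii) show that it has to be restricted to $m_N=o(\ln N)$, even for the Gumbel law; its proof uses a pointwise limit of characteristic functions at the vanishing argument $u/m_N$. At the other extreme, $m_N$ may be arbitrarily large in (iii). Hence, for $\xi\in L^2$, the variance $\sigma_N^2$ in the fixed-$N$ central limit theorem of \cite[Section 2]{CQR} satisfies $\sigma_N^2\sim\kappa\pi^2/(3\ln N)$.

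\medskip

The next result contains the conjecture on the speed.

\begin{teo}\label{th:speed}
Under {\rm(R)},
$$
v_N=\ln N+\ln\ln N+\ln\ell(\ln N)+\ln\rho+o(1).
$$
If moreover $\ell(y)\to1$ and $\int_0^\infty(\ell(y)-1)\,dy$ converges, then the full expansion \eqref{eq:BD} holds.
\end{teo}

In particular \eqref{eq:BD} holds for the exponential and logistic laws. For any law satisfying (R), formula \eqref{eq:vN} below gives $v_N$ up to $o(1/\ln N)$ in terms of a principal eigenvalue.

\medskip

For the profile we need much less than (R), namely
\begin{equation}\label{eq:E}
\lim_{y\to\infty}\bar F(y+z)/\bar F(y)=e^{-z}\qquad\text{for all }z\in\R.
\end{equation}
For $x\in\R^N$ let $\Theta(x)=\inf\{y:\sum_j\bar F(y-x_j)\le1\}$, and let $u(y)=1-\exp(-e^{-y})$.

\begin{teo}\label{th:profile}
Assume \eqref{eq:E}.
\begin{itemize}
\item[(i)] Suppose $\E e^\xi=\infty$. For all $X(0)\in\R^N$ and $t\ge2$, both possibly depending on $N$,
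$$
\sup_y\big|U_N\big(t,\Theta(X(t-1))+y\big)-u(y)\big|\longrightarrow0\quad\text{in probability},
$$
and any $k$ given coordinates of $X(t)-\Theta(X(t-1))$ converge in law to $G(0,1)^{\otimes k}$. If $\bar F(y)\sim e^{-y}$, the same holds with $\Phi$ in place of $\Theta$.
\item[(ii)] Suppose $\E e^\xi<\infty$ and $X(0)=0$. Then $\inf_z\sup_y|U_N(2,z+y)-u(y)|$ does not tend to $0$ in probability.
\end{itemize}
\end{teo}

The last sentence of (i) is the conjecture on the profile. Part (ii) shows that the Gumbel picture breaks down for $\alpha<-1$. We do not obtain the scaling limit for $\alpha\le-1$, nor for lighter tails such as the Gaussian one.

\medskip

Outside the Gumbel case the increments of $\Phi$ depend on the whole configuration, and Theorem \ref{th:scaling} requires their drift up to $o(1/\ln N)$. We remove this dependence by weighting the particles with the principal eigenfunction of the linearized dynamics in a strip. This idea comes from the work of Berestycki, Berestycki and Schweinsberg \cite{BBS13} and of Maillard \cite{Ma16}. Here the linearized dynamics is an integral operator. Its spectral gap holds in a space of functions of bounded variation, and this is why no smoothness of $F$ is needed. A monotone coupling then gives access to arbitrarily long times.

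Section \ref{sec:prelim} collects the estimates on one step of the dynamics. Section \ref{sec:location} treats the front location and proves Theorems \ref{th:scaling} and \ref{th:speed}. Section \ref{sec:profile}, which can be read independently, proves Theorem \ref{th:profile}.

\section{Preliminaries for large $N$}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:location} we assume (R) and take $N$ large. Positive constants $c,C$ do not depend on $N$, on time or on the configuration. We write $\P_x$ for the law of the process started at $x$, and $(\f_t)$ for its filtration. Set
$$
L=\ln N,\qquad M=L+\ln L,\qquad w=M+\ln(\rho\,\ell(L)),
$$
so that $Ne^{-M}=1/L$ and $|w-M|\le C\ln L$. We also fix a sequence $m\to\infty$, with either $m=o(L)$ or $m=L$, and put
$$
a=m/L,\qquad A=\ln(1/a)\in[0,\ln L].
$$

\subsection{The configuration seen from the front}

In a configuration $x$, particle $j$ has \emph{depth} $r_j=\Phi(x)-x_j\ge0$. As in \cite[Section 4.2]{CQR} we give it the weight $e^{-r_j}$, and define the probability measure
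$$
\mu=\mu_x=\sum_je^{-r_j}\delta_{r_j}.
$$
It satisfies $\mu((r,\infty))\le Ne^{-r}$. Introduce also
$$
k_N(z)=Ne^{-w}\ell(w+z)=\frac{\ell(w+z)}{\rho L\ell(L)},\qquad p(s)=\int k_N(r-s)\,\mu(dr).
$$
Fix $b\in(\alpha_-,1)$ and $\eta\in(1,1/b)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and the inequality $\ell(z)\le e^z$,
\begin{equation}\label{eq:potter}
\ell(z)\le C\ell(L)\big\{(L/(1+z_+))^b+(z_+/L)^C\big\},\qquad z\in\R.
\end{equation}
Together with the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}, these inequalities give
\begin{equation}\label{eq:kconv}
Lk_N(Lu)\longrightarrow k(u):=\rho^{-1}(1+u)^\alpha\one_{u>-1},
\end{equation}
locally uniformly on $(-1,\infty)$ and in $L^1_{\rm loc}(\R)$. Let
$$
\phi(r)=1+\Big(\frac{L}{1+(r-C_0\ln L)_+}\Big)^b,\qquad r\ge0.
$$
If the constant $C_0$ is large enough, \eqref{eq:potter} gives
\begin{equation}\label{eq:kphi}
Lk_N(z)\le C\phi(r)\qquad\text{whenever }r\ge0,\quad r-M-\ln L\le z\le3L.
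\end{equation}
It also shows that depths $r>2L$ contribute $O(1/N)$ to $p(s)$, uniformly for $-L\le s\le M+\ln L$. We will use this without further mention. Finally, put
$$
P=\mu(\phi),\qquad P^*=P(1+\ln P),\qquad Q=\mu(\phi^\eta).
$$
Then $1\le P\le CL^b$ and $P^\eta\le Q$.

\subsection{The linearized dynamics}

Let $\B$ be the space of absolutely continuous functions on $[0,2L]$, extended to $\R$ by their values at the endpoints. Define
$$
\|g\|=\sup|g|+\int|g'|,\qquad
\|g\|_*=\|g\|+\sup_{r\ge0,\ 0<|y|\le\ln L}\frac{L\,|g(r+y)-g(r)|}{|y|\,\phi(r)},
$$
and
$$
K_Ng(r)=\int_A^Mk_N(r-s)g(s)\,ds,\qquad0\le r\le2L.
$$
Then $\mu(K_Ng)=\int_A^Mpg+O(\|g\|L/N)$. By \emph{rescaling} we mean the change of variable $r=Lu$. It preserves $\|\cdot\|$ and identifies $\B$ with $W^{1,1}[0,2]$. We extend $h$ to a positive function on $[0,2]$ by $h(u)=\int_0^1k(u-u')h(u')\,du'$.

\begin{lem}\label{lem:spec}
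There are $\theta\in(0,1)$, numbers $\la_N\to1$, functions $h_N\in\B$ and positive measures $\nu_N$ on $[0,2L]$ such that $\hat K=K_N/\la_N$ satisfies $\hat Kh_N=h_N$, $\nu_N\hat K=\nu_N$, $\nu_N(h_N)=1$, and
\begin{equation}\label{eq:gap}
\|\hat K^ng-\nu_N(g)h_N\|\le C\theta^n\|g\|.
\end{equation}
After rescaling, $h_N\to h$ in norm and $\nu_N\to\nu(u)\one_{[0,1]}du$ weakly. In particular $c\le h_N\le C$. Moreover $\|K_Ng\|_*\le C\|g\|$, so that $\|h_N\|_*\le C$. If $\alpha=0$, then $\|1-\nu_N(1)h_N\|_*\to0$.
\end{lem}

\begin{proof}
For $f\in L^1[-2,2]$ and $0\le u_0<u_1\le2$, consider the operator $Tg(u)=\int_{u_0}^{u_1}f(u-u')g(u')\,du'$ on $W^{1,1}[0,2]$. We have
\begin{equation}\label{eq:deriv}
(Tg)'(u)=f(u-u_0)g(u_0)-f(u-u_1)g(u_1)+\int_{u_0}^{u_1}f(u-u')g'(u')\,du',
\end{equation}
so $\|T\|\le3\|f\|_{L^1}$. If $f$ is $C^2$, then $T$ is compact and depends continuously, in norm, on $(u_0,u_1)$. By density both properties hold for all $f\in L^1$. By \eqref{eq:kconv}, the rescaled $K_N$ therefore converges in norm to the compact operator $K$ given by $f=k$, $u_0=0$, $u_1=1$.

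A generalized eigenfunction of $K$ for a nonzero eigenvalue is determined by its restriction to $[0,1]$, where the Krein--Rutman theorem applies. Also $K^n1\ge ch$, so the spectral radius of $K$ is at least $1$. Hence $1$ is an algebraically simple eigenvalue of $K$, with spectral projection $g\mapsto h\int_0^1\nu g$, and the rest of the spectrum lies in a disc of radius less than $1$.

Such a decomposition is stable under perturbations that are small in norm, and the eigenvalue and its projection vary continuously \cite[Section IV.3]{Ka}. This gives $\la_N,h_N,\nu_N$, their limits, and \eqref{eq:gap}. The functional $\nu_N$ is positive by \eqref{eq:gap}, hence is a measure. The bound on $\|K_Ng\|_*$ follows from \eqref{eq:deriv} and \eqref{eq:kphi}.

Let $\alpha=0$ and $g_0=1-\nu_N(1)h_N$. Since $h=1$, both $\|g_0\|$ and $\|1-\hat K1\|$ tend to $0$. As $g_0=1-\hat K1+\hat Kg_0$, it remains to show that
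$$
L(K_N1)'(r')=Lk_N(r'-A)-Lk_N(r'-M)=o(\phi(r))
$$
uniformly for $r\ge0$ and $r'\in[0,2L]$ with $|r'-r|\le\ln L$. For $r\ge\eps L$ this follows from \eqref{eq:kconv}. For $r\le\eps L$, \eqref{eq:kphi} with $b/2$ in place of $b$ bounds both terms by $C\phi(r)^{1/2}\le C\eps^{b/2}\phi(r)$.
\end{proof}

\subsection{One step of the dynamics}

Under $\P_x$ the variables
$$
S_i=\Phi(x)+w-X_i(1),\qquad1\le i\le N,
$$
are i.i.d., with $\P_x(S_1<s)=1-\prod_jF(w-s+r_j)$. Put
$$
q(s)=Ne^{-s}\,\P_x(S_1<s),\qquad H(s)=\sum_j\bar F(w-s+r_j)=e^sp(s)/N.
$$
We have $1-e^{-H}\le\P_x(S_1<s)\le H\wedge1$. With \eqref{eq:potter}--\eqref{eq:kphi} this gives, for every $x$,
\begin{align}
&q(s)\le\frac CL\Big(1+\frac{|s|}L\Big)^C\quad(s\le L/2),
&&q(s)\ge\frac cL\quad(|s|\le L/2),\label{eq:q1}\\
&0\le p(s)-q(s)\le\frac{CP}L\min(1,Pe^{s-M})\quad(0\le s\le M),
&&q(s)\le\frac{e^{M-s}}L\quad(s\ge M).\label{eq:q2}
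\end{align}
Moreover $q\le CP/L$ on $[0,\infty)$, and $\int_0^\infty q\le\int_0^Mp+1/L\le C$.

For $g\in\B$ and $s_0\in\R$ define
$$
W(g)=\sum_ie^{-S_i}g(S_i),\qquad W^{s_0}(g)=\sum_ie^{-(S_i\vee s_0)}g(S_i\vee s_0),
$$
and let
$$
D=\ln W(1)=\Phi(X(1))-\Phi(x)-w.
$$
Since $e^{-y}g(y)=\int_y^\infty e^{-s}(g-g')(s)\,ds$, we have
\begin{equation}\label{eq:mom}
\E_xW^{s_0}(g)=\int_{s_0}^\infty q\,(g-g'),\qquad
\Var_xW^{s_0}(g)\le2\|g\|^2\int_{s_0}^\infty e^{-s}q(s)\,ds.
\end{equation}
We write $\mu',P',Q'$ for the values of $\mu,P,Q$ at $X(1)$.

\begin{lem}\label{lem:step}
The following bounds hold for all $x$.
\begin{itemize}
\item[(a)] For $\|g\|\le1$ and $0\le R\le\ln L$,
\begin{align*}
&|\E_xW^A(g)-\mu(K_Ng)|\le CP^*/L,&&\Var_xW^{A+R}(g)\le Ce^{-R}a^2/m,\\
&\E_x|W(g)-W^A(g)|^{1/2}\le Ca^{1/2}/m,&&\P_x(\min\nolimits_iS_i<A)\le C/m.
\end{align*}
\item[(b)] There is $C_1$ such that $\P_x(D>y)\le Ce^{-y/2}/L$ for $y\ge C_1$, and such that $\E_x[|D|^n;D<-C_1]\le N^{-1/10}$ for each fixed $n\ge0$ and $N$ large.
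\item[(c)] $\E_xQ'\le C$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Up to an error $O(L/N)$,
\begin{equation}\label{eq:bias}
\E_xW^A(g)-\mu(K_Ng)=\int_A^\infty\big(q-p\one_{[A,M]}\big)g-\int_A^\infty qg',
\end{equation}
and \eqref{eq:q2} gives the first bound. The second follows from \eqref{eq:mom} and \eqref{eq:q1}. For the other two, use $|W(g)-W^A(g)|^{1/2}\le2\sum_ie^{-S_i/2}\one_{S_i<A}$, together with $N\P_x(S_1<s)=e^sq(s)$ and \eqref{eq:q1}.

(b) We have $W(1)=W^{-y}(1)$ unless some $S_i<-y$, which has probability at most $C(1+y)^Ce^{-y}/L$. By \eqref{eq:mom}, $W^{-y}(1)$ has mean at most $C(1+y)^C$ and variance at most $C(1+y)^Ce^y/L$. Chebyshev's inequality gives the first claim.

Next, $W(1)\ge W^{L/4}(1)$, which has mean at least $c$ and variance at most $CN^{-1/4}$. So $\P_x(D<-C_1)\le CN^{-1/4}$ for $C_1$ large. If $j$ is a leader of $x$, then $D\ge\max_i\xi_{i,j}(1)-L-w$. By (R), each moment of the negative part of this maximum is bounded for $N$ large. We conclude by the Cauchy--Schwarz inequality.

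(c) The new depths are $S_i+D$. On $\{D\ge-C_1\}$,
$$
\mu'([0,r])\le e^{C_1}\sum_ie^{-(S_i\vee0)}\one_{S_i<r'},\qquad r'=r+C_1+1,
$$
and the sum has mean $q(r')+\int_0^{r'}q$. Hence $\E_x\mu'([0,r])\le C(1+r)/L$ for $r\le L/3$, and trivially also for larger $r$. Since $\phi$ is non-increasing and $b\eta<1$,
$$
\E_xQ'\le C+\frac CL\Big(\phi(0)^\eta+\int_0^L\phi^\eta\Big)\le C.\qedhere
$$
\end{proof}

We record some consequences. The event $\Omega_0=\{-C_1\le D\le\ln L\}$ satisfies $\P_x(\Omega_0^c)\le CL^{-3/2}$. Since $e^{-D}W(g)=\int g(r-D)\,\mu'(dr)$,
\begin{equation}\label{eq:shift}
|\mu'(g)-e^{-D}W(g)|\le\|g\|_*\,|D|P'/L\qquad\text{on }\Omega_0.
\end{equation}
Each moment of $D$ is bounded, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E_x|D|P'\le C\|D\|_{\eta/(\eta-1)}\le C.
\end{equation}
By (c), the variables $P^*(X(t))$, $t\ge1$, are uniformly integrable, uniformly in $N$ and $x$.

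Finally, the maximal weight of a path between two times is subadditive, and $\E_x|D|\le C$. By Kingman's theorem, $\Phi(X(t))/t$ converges a.s.\ and in $L^1$ to a finite constant $v_N$ which does not depend on $x$.

\subsection{Dependence on the initial configuration}

\begin{lem}\label{lem:corrector}
For all $x$ and $n$, $\ |\E_x\Phi(X(n))-\Phi(x)-nv_N|\le C$.
\end{lem}

\begin{proof}
Let $\Phi(x)=\Phi(\tilde x)=0$. We construct processes $X,\tilde X$ started at $x,\tilde x$ such that, with probability tending to $1$ uniformly in $x,\tilde x$,
\begin{equation}\label{eq:dom}
X_i(2)\le\tilde X_i(2)+C_3\qquad\text{for all }i.
\end{equation}
At each of the two steps we generate the $i$-th particles of both systems from the same uniform variable, by the quantile transform.

By \eqref{eq:q1}, there is $C_2$ such that $|S_i-\tilde S_i|\le C_2$ whenever $0\le S_i\le L/3$. With probability tending to $1$,
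$$
\min_iS_i\ge0,\qquad\sum_ie^{-S_i}\le C,\qquad\sum_ie^{-S_i}\one_{L/4<S_i\le L/3}\ge c.
$$
The first two follow from \eqref{eq:q1} and Lemma \ref{lem:step}(b). The last sum has mean $\int_{L/4}^{L/3}q+O(1/L)$ and variance $O(N^{-1/4})$.

Condition on such a first step. The distribution functions of $X_i(2)-w$ and $\tilde X_i(2)-w$ are $G(y)=\prod_jF(y+S_j)$ and $\tilde G(y)=\prod_jF(y+\tilde S_j)$. Let $C_3\ge C_2$ and $-L/8\le y\le2L$. If $S_j\le L/4$, then $F(y+S_j)\ge F(y-C_3+\tilde S_j)$. For the other indices, regular variation gives
$$
-\sum_{j:S_j>L/4}\ln F(y+S_j)\le C\ell(L)e^{-y},\qquad
-\sum_{j:S_j>L/4}\ln F(y-C_3+\tilde S_j)\ge c\,e^{C_3}\ell(L)e^{-y},
$$
where $c,C$ do not depend on $C_3$. So for $C_3$ large, $G(y)\ge\tilde G(y-C_3)$ on $[-L/8,2L]$. Also $N\tilde G(-L/8-C_3)\to0$ by the last display, and $N(1-G(2L))\le C\ell(L)/N\to0$. This proves \eqref{eq:dom}.

The function $\psi_n(x)=\E_x\Phi(X(n))$ is non-decreasing in each coordinate and commutes with translations. Let $O_n$ be the oscillation of $\psi_n-\Phi$. It is finite, with $O_0=0$ and $O_1\le C$, because $\E_x|D|\le C$. Distinguishing whether \eqref{eq:dom} holds or not, we get
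$$
\psi_{n+2}(x)-\psi_{n+2}(\tilde x)\le C_3+\tfrac12O_n+\E|\Phi(X(2))-\Phi(\tilde X(2))|\le C+\tfrac12O_n.
$$
Hence $\sup_nO_n\le C$. By the Markov property at times $n,2n,\dots$, the number $nv_N$ lies between the infimum and the supremum of $\psi_n-\Phi$.
\end{proof}

\section{The front location}\label{sec:location}

\subsection{Relaxation of the depths}

Write $\mu_t=\mu_{X(t)}$ and $\hat\mu_t(g)=\mu_t(g)/\mu_t(h_N)$.

\begin{prop}\label{prop:relax}
Let $g\in\B$ and $g_0=g-\nu_N(g)h_N$. For all $x$, $t\ge1$ and $y>0$,
$$
\P_x\Big(|\hat\mu_t(g)-\nu_N(g)|>C\|g_0\|_*\,(ya+\theta^t)\Big)\le\frac Cm\big(y^{-2}+y^{-1/2}\big).
$$
\end{prop}

\begin{proof}
Put $\Delta_s(f)=\hat\mu_s(f)-\hat\mu_{s-1}(\hat Kf)$. We first show that, for $s\ge2$ and $\|f\|_*\le1$,
\begin{equation}\label{eq:Delta}
\P_x(|\Delta_s(f)|>ya)\le\frac Cm\big(y^{-2}+y^{-1/2}\big).
\end{equation}
Condition on $X(s-1)$ and use the notation of the one-step analysis. The function $f^\circ=f-\hat\mu_{s-1}(\hat Kf)h_N$ satisfies
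$$
\|f^\circ\|_*\le C,\qquad\mu(K_Nf^\circ)=0,\qquad\Delta_s(f)=\mu'(f^\circ)/\mu'(h_N).
$$
By \eqref{eq:shift} and Lemma \ref{lem:step}(a), on $\Omega_0$,
$$
c\,|\Delta_s(f)|\le|W(f^\circ)-W^A(f^\circ)|+|W^A(f^\circ)-\E W^A(f^\circ)|+(P^*+|D|P')/L.
$$
The three terms exceed $cya/3$ with probabilities at most $C/(m\sqrt y)$, $C/(my^2)$ and $C/(my)$. For the last one we average over $X(s-1)$, using \eqref{eq:holder} and $\E_xP^*(X(s-1))\le C$. Since $|\Delta_s(f)|\le C$ always, we may assume $y\le CL$, and then $\P(\Omega_0^c)\le C/(m\sqrt y)$. This proves \eqref{eq:Delta}.

Let $g_n=\hat K^ng_0$. By Lemma \ref{lem:spec}, $\|g_n\|_*\le C\theta^n\|g_0\|_*$. Moreover,
$$
\hat\mu_t(g)-\nu_N(g)=\hat\mu_t(g_0)=\sum_{n=0}^{t-2}\Delta_{t-n}(g_n)+\hat\mu_1(g_{t-1}).
$$
Apply \eqref{eq:Delta} to the $n$-th term with $y\theta^{-n/2}$ in place of $y$, and sum over $n$.
\end{proof}

Call a sequence of configurations $x^N\in\R^N$, possibly defined along a subsequence, \emph{typical} if $Q(x^N)$ is bounded and the rescaled measures $\mu_{x^N}$ converge weakly to $\nu(u)\one_{[0,1]}du$.

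\begin{cor}\label{cor:typ}
Let $\chi_N:\R^N\to\R$ be measurable, with $|\chi_N|\le CP^*$ and $\chi_N(x^N)\to0$ along every typical sequence. If $t_N\to\infty$, then $\sup_x\sup_{t\ge t_N}\E_x|\chi_N(X(t))|\to0$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:relax}, with $y$ small and fixed, to $g=1$ and to $g=f(\cdot/L)$ with $f\in C^1[0,2]$. Since $\mu_t(g)=\hat\mu_t(g)/\hat\mu_t(1)$, the rescaled $\mu_t$ converges weakly in probability to $\nu(u)\one_{[0,1]}du$, uniformly in $x$ and $t\ge t_N$. By Lemma \ref{lem:step}(c), $Q(X(t))$ is tight. Hence $\chi_N(X(t))\to0$ in probability, and uniform integrability of $P^*(X(t))$ concludes the proof.
\end{proof}

\subsection{The increments of the front}

We replace $\Phi$ by
$$
\Psi(x)=\Phi(x)+\ln\mu_x(h_N),
$$
which satisfies $|\Psi-\Phi|\le C$. Let $\mathcal C$ be the set of bounded $C^2$ functions $f$ on $\R$ with $f(0)=0$ and $f',f''$ bounded. Define
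$$
\delta=\Psi(X(1))-\Psi(x)-w-\ln\la_N,\qquad\G_Nf(x)=m\,\E_xf(\delta/a).
$$
For $z\ge0$, set $f_\infty(z)=f(z)$ if $a\to0$, and $f_\infty(z)=f(\ln(1+z))$ if $a=1$. Finally, let
$$
\G f=\omega f'(0)+\kappa\int_0^\infty\big(f_\infty(z)-f'(0)z\one_{z\le1}\big)\frac{dz}{z^2},
\qquad
\omega=-\kappa\big(\gamma+\ln(\nu(1)h(0))\big)-\int_0^1\nu h'.
$$

\begin{prop}\label{prop:gen}
Let $f\in\mathcal C$. Then $|\G_Nf|\le C_fP^*$, and $\G_Nf(x^N)\to\G f$ along every typical sequence. If $a=1$, the same holds for $f(y)=y$ and $f(y)=y^2$.
\end{prop}

\begin{proof}
{\it Step 1: reduction to a sum of independent variables.} Let $V=W(h_N)/(\la_N\mu(h_N))$. Since $c\le h_N\le C$, both $|\delta-D|$ and $|\ln V-D|$ are bounded. On $\Omega_0$ we thus have $V\ge c_1$ for a constant $c_1\in(0,1)$, and \eqref{eq:shift} gives $|\delta-\ln V|\le C|D|P'/L$.

Let $\Ln$ be a $C^2$ function on $\R$, with bounded first and second derivatives, which equals $\ln$ on $[c_1,\infty)$. Put $f_N(z)=f(\Ln(1+az)/a)$. These functions and their first two derivatives are uniformly bounded. Also $f_N(0)=0$, $f_N'(0)=f'(0)$, and $f_N\to f_\infty$ locally uniformly on $[0,\infty)$. We obtain
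\begin{equation}\label{eq:red}
\Big|\G_Nf(x)-m\,\E_xf_N\Big(\frac{V-1}a\Big)\Big|\le C\,\E_x|D|P'+CL^{-1/2}.
\end{equation}

{\it Step 2: the uniform bound.} For fixed $R\ge0$ let
$$
\zeta=\frac1a\Big(\frac{W^{A+R}(h_N)}{\la_N\mu(h_N)}-1\Big).
$$
Take first $R=0$. Since $\mu(K_Nh_N)=\la_N\mu(h_N)$, Lemma \ref{lem:step}(a) gives $m|\E_x\zeta|\le CP^*$ and $m\Var_x\zeta\le C$. Moreover $\zeta=(V-1)/a$ outside an event of probability $C/m$. Expanding $f_N$ around $\E_x\zeta$ gives $|\E_xf_N(\zeta)|\le C|\E_x\zeta|+C\Var_x\zeta$. With \eqref{eq:red} and \eqref{eq:holder}, this proves $|\G_Nf|\le C_fP^*$.

\smallskip
{\it Step 3: one step from a typical configuration.} From now on $x=x^N$ is typical, so $P$ is bounded and $\mu(h_N)\to1$. If $-\ln L\le s\le M+\ln L$ and $s/L\to u\in[0,1]$, then
\begin{equation}\label{eq:plim}
Lp(s)\longrightarrow\int_0^1k(u'-u)\nu(u')\,du'=\nu(u).
\end{equation}
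Indeed, \eqref{eq:kconv} applies to the depths in $[\eps L,2L]$. By \eqref{eq:kphi} and H\"older's inequality, smaller depths contribute at most $CQ^{1/\eta}\mu([0,\eps L])^{1-1/\eta}$. If $u<1$, then $Lq(s)$ has the same limit, by $H(s)\to0$.

For fixed $y$, \eqref{eq:plim} gives $H(M+y)\to\nu(1)e^y$. The individual terms of $H(M+y)$ tend to $0$ uniformly, by the same H\"older bound, because the limit of $\mu$ has no atoms. Hence
\begin{equation}\label{eq:bulk}
Lq(M+y)\longrightarrow e^{-y}\big(1-\exp(-\nu(1)e^y)\big).
\end{equation}
For $c>0$, the substitution $z=ce^y$ shows that
$$
\int_\R\big[e^{-y}(1-\exp(-ce^y))-c\one_{y\le0}\big]\,dy=c(1-\gamma-\ln c).
$$
We use this in the first integral of \eqref{eq:bias} with $g=h_N$, the domination being provided by \eqref{eq:q2}. In the second integral we use that $Lq$ is bounded and that, after rescaling, $h_N'\to h'$ in $L^1$. The result is
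$$
L\big(\E_xW^A(h_N)-\la_N\mu(h_N)\big)\longrightarrow
\kappa(1-\gamma-\ln\nu(1))-\int_0^1\nu h'=\omega+\kappa+\kappa\ln h(0).
$$
Also $L\int_A^{A+R}q\,(h_N-h_N')\to\kappa R$. Writing $\eps=h(0)e^{-R}$, we conclude that
\begin{equation}\label{eq:zeta}
m\,\E_x\zeta\longrightarrow\omega+\kappa+\kappa\ln\eps,\qquad m\Var_x\zeta\le C\eps.
\end{equation}
Furthermore $\int_A^Mp\to1$, so $W(1)\to1$ in probability by Lemma \ref{lem:step}(a). The moments of $D$ being bounded, \eqref{eq:holder} shows that the right-hand side of \eqref{eq:red} tends to $0$.

\smallskip
{\it Step 4: the limit.} Write $(V-1)/a=\zeta+\sum_iJ_i$, where
$$
J_i=\one_{S_i<A+R}\;\frac{e^{A-S_i}h_N(S_i)-e^{-R}h_N(A+R)}{\la_N\mu(h_N)}.
$$
For fixed $y$,
\begin{equation}\label{eq:rate}
mN\,\P_x(S_1<A+y)=e^yLq(A+y)\longrightarrow\nu(0)e^y.
\end{equation}
So the expected number of pairs of indices with $S_i<A+R$ is $O(m^{-2})$, and
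$$
m\,\E_xf_N\Big(\frac{V-1}a\Big)=m\,\E_xf_N(\zeta)+mN\,\E_x\big[f_N(\zeta+J_1)-f_N(\zeta)\big]+O(1/m).
$$
By \eqref{eq:zeta}, the first term on the right is $f'(0)(\omega+\kappa+\kappa\ln\eps)+O(\eps)+o(1)$.

Let $\zeta'$ be $\zeta$ with the summand $i=1$ removed. It is independent of $S_1$. It tends to $0$ in probability, since $\zeta$ does and the removed summand has mean $O(L/N)$. On $\{S_1<A+R\}$ we have
$$
\zeta=\zeta'+\eps+o(1),\qquad\zeta+J_1=\zeta'+(1+o(1))\,h(0)e^{A-S_1}.
$$
By \eqref{eq:rate}, the second term therefore converges to $\kappa\int_\eps^\infty(f_\infty(z)-f_\infty(\eps))z^{-2}dz$. Adding the two limits gives
$$
\omega f'(0)+\kappa\Big(f'(0)-\frac{f_\infty(\eps)}\eps\Big)
+\kappa\int_\eps^\infty\big(f_\infty(z)-f'(0)z\one_{z\le1}\big)\frac{dz}{z^2}+O(\eps),
$$
which tends to $\G f$ as $R\to\infty$.

Finally, let $a=1$. By Lemma \ref{lem:step}(b) and $|\delta-D|\le C$, for all $x$ and all $y\ge C$,
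\begin{equation}\label{eq:lind}
L\,\E_x[\delta^2;|\delta|>y]\le Ce^{-y/3}+CLN^{-1/10}.
\end{equation}
A smooth truncation now extends both claims to $f(y)=y$ and $f(y)=y^2$.
\end{proof}

Combining Proposition \ref{prop:gen} with Corollary \ref{cor:typ}, we get for all these $f$ and any $t_N\to\infty$,
\begin{equation}\label{eq:main}
\sup_x\,\sup_{t\ge t_N}\E_x\big|\G_Nf(X(t))-\G f\big|\longrightarrow0.
\end{equation}
When $a=1$, the identity $\int_0^\infty(\ln(1+z)-z\one_{z\le1})z^{-2}dz=1$ gives
\begin{equation}\label{eq:G1}
\G f=(\omega+\kappa)f'(0)+\kappa\int_0^\infty\big(f(y)-f'(0)y\big)\,\Pi(dy).
\end{equation}

\subsection{Front speed: proof of Theorem \ref{th:speed}}

We add a superscript $A$ to $K_N,\la_N,h_N,\nu_N$ when the dependence on $A$ matters. Take $A=0$. Since $v_N=\lim_nn^{-1}\E_x\Psi(X(n))$, formulas \eqref{eq:main} and \eqref{eq:G1} with $f(y)=y$ give
\begin{equation}\label{eq:vN}
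v_N=w+\ln\la_N^0+\frac{\omega+\kappa+o(1)}L.
\end{equation}
As $\la^0_N\to1$, the first claim follows.

Under the additional hypothesis, $\rho=\kappa=1$ and $\omega=-\gamma$. For any $A$, put $\Lambda=L\ell(L)\la_N^A$, so that $w+\ln\la_N^A=L+\ln\Lambda$. The relation $\nu_N^AK_N^A1=\la_N^A\nu_N^A(1)$ reads
$$
\Lambda\,\nu^A_N(1)=\int\Big(M-A+\int_{w-M+r}^{w-A+r}(\ell(y)-1)\,dy\Big)\,\nu^A_N(dr).
$$
Here $w-M\to0$. The inner integral is bounded, and tends to $0$ uniformly for $r\ge\eps L$. The rescaled $\nu_N^A$ converges to Lebesgue measure on $[0,1]$. Hence $\Lambda=M-A+o(1)$, and
\begin{equation}\label{eq:explicit}
w+\ln\la_N^A=L+\ln L+\frac{\ln m+o(1)}L.
\end{equation}
Taking $m=L$ and inserting this in \eqref{eq:vN} gives \eqref{eq:BD}.\qed

\subsection{Scaling limits: proof of Theorem \ref{th:scaling}}

Let $\delta_t=\Psi(X(t+1))-\Psi(X(t))-w-\ln\la_N$.

\medskip
\noindent{\bf The Cauchy and L\'evy regimes.}
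Take $m=m_N$. By \eqref{eq:main}, for every $f\in\mathcal C$ and $\tau>0$,
$$
\sum_{t_N\le t<t_N+[m\tau]}\Big|\E\big[f(\delta_t/a)\,\big|\,\f_t\big]-\frac{\G f}m\Big|\longrightarrow0\qquad\text{in }L^1.
$$
Apply this to a smooth truncation function, to its square, and to functions vanishing near $0$. It shows that the predictable characteristics of the partial sums of $\delta_t/a$ converge in probability, locally uniformly in time, to those of the L\'evy process whose generator at the origin is $\G$. Such convergence implies convergence in law in the Skorohod topology \cite[Chapter VIII, Section 2]{JS}.

In case (i) the limit is $\omega\tau+\mathcal S(\kappa\tau)$. In case (ii) it is $(\omega+\kappa)\tau+\mathcal L(\kappa\tau)$, by \eqref{eq:G1}. This proves both statements for $\Psi$ in the Skorohod topology. In (ii) we use \eqref{eq:vN}, and in (i) we take
$$
\beta_N=w+\ln\la_N^A+\omega/L.
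$$

To return to $\Phi$, observe that $\Phi(X(t))-\Psi(X(t))=\ln\hat\mu_t(1)$ and $c\le\hat\mu_t(1)\le C$. For $t\ge t_N$ we have $\theta^t=o(1/L)=o(a)$. Proposition \ref{prop:relax} with $g=1$ and $y$ small then shows that
$$
a^{-1}\big(\Phi(X(t))-\Psi(X(t))-\ln\nu_N(1)\big)\longrightarrow0
$$
in probability, along any sequence of times $t\ge t_N$. This gives the convergence of finite-dimensional distributions. If $\alpha=0$, then $\|g_0\|_*\to0$ by Lemma \ref{lem:spec}, so we can choose $y\to\infty$ with $y\|g_0\|_*\to0$. A union bound over $[m\tau]+1$ times makes the last convergence uniform, and Skorohod convergence follows.

It remains to compare $\beta_N$ with $v_N$. Uniformly for $r\in[0,2L]$,
$$
(K_N^0-K_N^A)h_N^0(r)=\int_0^Ak_N(r-s)h_N^0(s)\,ds=\frac AL\big(k(r/L)h(0)+o(1)\big).
$$
Integrating against $\nu_N^A$ and using $\int_0^1\nu k=\nu(0)$, we get $(\la_N^0-\la_N^A)\,\nu_N^A(h_N^0)=(\kappa+o(1))A/L$. Since $\nu_N^A(h_N^0)\to1$ and $A\to\infty$, \eqref{eq:vN} gives $\beta_N=v_N-(\kappa+o(1))A/L$.

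\medskip
\noindent{\bf The Brownian regime.}
Take $m=L$, so that $a=1$. Since $|\Phi-\Psi|\le C$, it suffices to treat $\Psi$. Write
$$
\Psi(X(t+1))-\Psi(X(t))-v_N=\big(\delta_t-\E[\delta_t|\f_t]\big)+e_t,
$$
where $e_t$ is $\f_t$-measurable. By \eqref{eq:main} and \eqref{eq:vN}, $\sup_{t\ge t_N}\E|e_t|=o(1/L)$. By Lemma \ref{lem:corrector},
$$
\Big|\E\Big[\sum_{s=t}^Te_s\,\Big|\,\f_t\Big]\Big|\le C\qquad\text{for all }t\le T.
$$
Let $T=t_N+[m_N\tau]$ and $Z=\sum_{t=t_N}^Te_t$. Then
$$
\E Z^2\le2\sum_{t=t_N}^T\E\Big[e_t\sum_{s=t}^Te_s\Big]\le C\sum_{t=t_N}^T\E|e_t|=o(m_N/L).
$$
Moreover $\sum_{t_N\le s<t}e_s=\E[Z|\f_t]+O(1)$. By Doob's inequality, the maximum of these partial sums is $o(\sqrt{m_N/L})$ in $L^2$.

For the martingale part, $L\,\E[\delta_t|\f_t]^2\le C(P^*)^2/L=o(1)P^*$, with $P^*$ evaluated at $X(t)$. So \eqref{eq:main} with $f(y)=y^2$ gives $L\Var(\delta_t|\f_t)\to\kappa\pi^2/3$ in $L^1$, uniformly in $t\ge t_N$. Lindeberg's condition follows from \eqref{eq:lind}, because $m_N/L\to\infty$. The functional central limit theorem for martingale arrays \cite[Chapter VIII, Section 3]{JS} completes the proof.\qed

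\begin{rmk}
{\rm (i) Under the additional hypothesis of Theorem \ref{th:speed}, \eqref{eq:explicit} shows that one can take $\beta_N=\ln N+\ln\ln N+(\ln m_N-\gamma)/\ln N$. Up to $o(1/\ln N)$, this is the centering found in \cite{CQR} for the Gumbel law.

(ii) By \eqref{eq:bulk}, any fixed quantile of $X(t+1)$, $t\ge t_N$, differs from $\Phi(X(t))$ by a deterministic constant and an error vanishing in probability. So the finite-dimensional limits in parts (ii) and (iii) of Theorem \ref{th:scaling} also hold for quantiles, such as the median.}
\end{rmk}

\section{The front profile}\label{sec:profile}

In this section we assume only \eqref{eq:E}, and prove Theorem \ref{th:profile}.

\subsection{Convergence to the Gumbel profile}

We start with a deterministic observation. Let $x^N\in\R^N$ and $n_N\ge1$, and put $y_N=\inf\{y:n_N\sum_j\bar F(y-x_j^N)\le1\}$. If $y_N-\max_jx_j^N\to\infty$, then for every $z$,
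\begin{equation}\label{eq:det}
n_N\sum_j\bar F(y_N+z-x_j^N)\to e^{-z},\qquad
\prod_jF(y_N+z-x_j^N)^{n_N}\to\exp(-e^{-z}).
\end{equation}
Indeed, the first expression is at most $1$ at $z=0$ and at least $1$ for $z<0$, and \eqref{eq:E} applies uniformly to its terms. The second limit follows because the values $\bar F(y_N+z-x^N_j)$ tend to $0$ uniformly in $j$.

By the Markov property, it is enough to prove (i) for $t=2$ and an arbitrary sequence $X(0)=x^N$. As in \cite{CQR}, the point is that the leader is far behind the bulk of the next generation:
\begin{equation}\label{eq:far}
\Theta(X(1))-\max_jX_j(1)\longrightarrow\infty\qquad\text{in probability}.
\end{equation}
To see this, take $n_N=N$. Then $\bar F(y_N-\max_jx^N_j)\le1/N$, so $y_N-\max_jx_j^N\to\infty$, and \eqref{eq:det} gives $N\P(X_1(1)>y_N+z)\to e^{-z}$. The $X_j(1)$ are i.i.d. Hence the upper order statistics of $X(1)-y_N$ converge jointly to the points $z_1>z_2>\cdots$ of a Poisson process with intensity $e^{-z}dz$.

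For every $R$,
$$
\int_\R\bar F(R-z)e^{-z}dz=e^{-R}\,\E e^\xi=\infty,
$$
so $\sum_n\bar F(R-z_n)=\infty$ a.s. As $\bar F$ is continuous off a countable set, it follows that $\sum_j\bar F(y_N+R-X_j(1))>1$ with probability tending to $1$. Thus $\Theta(X(1))-y_N\to\infty$ in probability, whereas $\max_jX_j(1)-y_N$ is tight. This proves \eqref{eq:far}.

Now apply \eqref{eq:det} to $X(1)$ with $n_N=1$. Given $X(1)$, the variables $X_i(2)-\Theta(X(1))$ are i.i.d., and their distribution function converges in probability to $1-u$. The convergence is uniform since $u$ is continuous. This gives the joint limit of $k$ coordinates and, by the Dvoretzky--Kiefer--Wolfowitz inequality, the limit of the profile.

If $\bar F(y)\sim e^{-y}$, then $\E e^\xi=\infty$, and by \eqref{eq:far},
$$
\sum_j\bar F\big(\Theta(X(1))-X_j(1)\big)=(1+o(1))\,e^{\Phi(X(1))-\Theta(X(1))}.
$$
The left-hand side tends to $1$. So $\Phi(X(1))-\Theta(X(1))\to0$ in probability.\qed

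\subsection{The case of a finite exponential moment}

Suppose that $I=\E e^\xi<\infty$, and let $\xi'$ be an independent copy of $\xi$. We need the bound
\begin{equation}\label{eq:rudin}
\liminf_{y\to\infty}\P(\xi+\xi'>y)/\bar F(y)<\infty.
\end{equation}
This is a weak form of results of Rudin \cite{Ru73} and of Foss and Korshunov \cite{FK07}, and we recall the argument.

Assume that the ratio is at least $R$ for all $y\ge y_0>0$. Choose $\eps>0$ with $e^{\eps y_0}\le2$, and let $\psi(y)=\exp(y+\eps\min(y_+,s))$, which is increasing and submultiplicative. By \eqref{eq:E}, $\E e^{(1+\eps)\xi}=\infty$, so we can choose $s>0$ with $\E\psi(\xi)=3I$. Then
$$
9I^2\ge\E\psi(\xi+\xi')\ge R\int_{y_0}^\infty\bar F\,d\psi=R\big(3I-\E\psi(\xi\wedge y_0)\big)\ge RI.
$$
Hence $R\le9I$, which proves \eqref{eq:rudin}.

Let $y\to\infty$ along a sequence on which the ratio in \eqref{eq:rudin} is bounded, and take $N=\lceil\bar F(y)^{-1/2}\rceil$. For $X(0)=0$, the $X_j(1)$ are i.i.d.\ with distribution function $F^N$, and
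$$
\E\sum_j\bar F(y-X_j(1))\le N^2\,\P(\xi+\xi'>y)\le C.
$$
For fixed $R>0$ consider the disjoint events
$$
\Omega_j=\Big\{X_j(1)>y+2R,\quad\max_{l\ne j}X_l(1)\le y,\quad\sum_{l\ne j}\bar F(y-X_l(1))\le10C\Big\}.
$$
We have $N\P(X_1(1)>y+2R)\to e^{-2R}$ and $F(y)^{N(N-1)}\to e^{-1}$. By independence and Markov's inequality, $\liminf\P(\bigcup_j\Omega_j)\ge e^{-2R}/4$.

On $\Omega_j$, the conditional distribution function of $X_i(2)-X_j(1)$ is
$$
z\longmapsto F(z)\prod_{l\ne j}F\big(z+X_j(1)-X_l(1)\big).
$$
Distinguishing $z\le-R$ and $z>-R$, we see that it differs from $F$ by at most
$$
F(-R)+10C\sup_{z\ge0}\bar F(z+R)/\bar F(z),
$$
which tends to $0$ as $R\to\infty$, by \eqref{eq:E}. On the other hand, $F$ is not a translate of the Gumbel distribution, since $I<\infty$. So it is at a positive uniform distance $\eps_0$ from the set of these translates.

Choose $R$ so that the last display is less than $\eps_0/3$. By the Dvoretzky--Kiefer--Wolfowitz inequality, along our subsequence $U_N(2,\cdot)$ is at distance at least $\eps_0/2$ from every translate of $u$, with probability bounded away from $0$. This proves (ii).\qed

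\end{document}
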